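# Exact results on the change of universality class by selective bond dilution in the three-dimensional Migdal-Kadanoff spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states of a $\pm J$ spin glass divide its bonds into a rigid backbone and a flexible glass region. Simulations of cubic samples with $L\le10$ suggest that deleting the glass region changes the universality class. We prove that this change occurs, in the thermodynamic limit, on the three-dimensional Migdal-Kadanoff lattice. The backbone has a critical point at finite temperature and its critical chaos exponent is at most $0$, whereas that of the undiluted model is at least $1/2$. When the elementary links of the lattice are sufficiently thick, we also identify the new class. The backbone flows to the pure Ising fixed point, and we obtain the finite-size scaling function and the exact exponents $\nu\simeq1.065$ and $\eta\simeq0.493$. Finally, we show that deleting the glass preserves the ground states, while deleting the backbone lowers the energy of the glass by an extensive amount.

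## I. Introduction

Frustration and quenched disorder make spin glasses strongly inhomogeneous. In the $\pm J$ Edwards-Anderson (EA) model, the degeneracy of the ground state gives this a precise meaning. A bond is *rigid* if it is satisfied in all ground states or frustrated in all of them, and *flexible* otherwise [1]. The rigid bonds form the backbone and the flexible ones form the glass region. On the cubic lattice the backbone appears to percolate [2], and it has been proposed that it behaves like a weakly frustrated ferromagnet [3].

Romá [4] simulated the system that remains when the glass region is deleted. He found $\nu=0.81(1)$ and $\eta=0.47(1)$, far from the EA values $\nu=2.562(42)$ and $\eta=-0.3900(36)$ [5]. Since finding the backbone is computationally hard, that study was limited to $L\le10$. It could neither exclude a crossover nor identify the new class. To our knowledge, the effect has not been proved on any lattice.

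Hierarchical lattices, on which the Migdal-Kadanoff (MK) recursion is exact [6], are a natural place to look for a proof. The $\pm J$ model has been studied on them numerically [7,8]. For couplings with a bounded density, spin-glass order was proved for very many branches by Collet and Eckmann [9] and in three dimensions by Pei [10]. Ferromagnets with independent random bonds were analyzed in Ref. [11]. None of these results covers the backbone, where the presence of each bond depends on the ground states of the whole sample.

In this work we derive an exact recursion for the backbone and use it to prove the change of universality class on the standard three-dimensional MK lattice. For lattices with thick elementary links we determine the new class completely. These results concern hierarchical lattices, and the cubic problem remains open.

The paper is organized as follows. Section II introduces the model and the recursion. Section III treats the critical behavior and Sec. IV the ground-state energies. Section V gives our conclusions. The longer proofs are in the appendices.

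## II. The hierarchical Edwards-Anderson model and its backbone

Fix an even integer $b\ge4$. The graph $G_1$ consists of two poles joined by $b$ parallel paths of two bonds. The graph $G_{n+1}$ consists of two poles joined by four parallel *branches*, each made of two copies of $G_n$ in series. We call the copies of $G_k$ inside $G_n$ *cells of level* $k$.

The poles $l,r$ of $G_n$ are at distance $L=2^n$, and the number of sites is $N\asymp L^3$. Here $\asymp$ means that the ratio stays between positive constants independent of $n$. The choice $b=4$ gives the standard MK lattice in three dimensions. A larger $b$ thickens the elementary links without altering the renormalization map.

The Hamiltonian is
$$H=-\sum_{(i,j)}J_{ij}\sigma_i\sigma_j,\tag{1}$$
with independent, equiprobable $J_{ij}=\pm1$ and free poles. We write $\langle\cdots\rangle$ for the thermal average at inverse temperature $\beta$ and $\mathbb E$ for the disorder average. As in Ref. [4], the superscript $B*$ denotes the model in which only the rigid bonds are kept.

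**Lemma 1.** *Every rigid bond is satisfied in the ground states.*

*Proof.* Each bond has an endpoint of degree two. If the bond is frustrated in a ground state, flipping that endpoint satisfies it without raising the energy. The bond is therefore flexible. ∎

The backbone is thus gauge equivalent to a diluted ferromagnet. To describe the dilution, consider a cell whose two pole spins have product $s=\pm1$.

- Its minimum energy has the form $\mathrm{const}-sX$, which defines $X$.
- Let $\mathcal R(s)$ be the set of its bonds that are satisfied in every minimizer.
- Let $t(s)=\tanh K(s)$ be the pole correlation of the ferromagnet with coupling $\beta$ on $\mathcal R(s)$.

Inside any cell, the backbone of $G_n$ is $\mathcal R(+)$, $\mathcal R(-)$ or $\mathcal R(+)\cap\mathcal R(-)$, according to which values of $s$ occur in the ground states. The last set does not connect the poles of the cell, because the product of the couplings along a connecting path would have to be both $+1$ and $-1$.

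Reversing all the couplings at one pole shows that $(X,t(+))$ and $(-X,t(-))$ have the same law. For a cell of level $n$ we denote this pair by $(X_n,t_n)$, with $t_n=\tanh K_n$. Primes denote independent copies. At the first level,
$$X_1=2j-b,\qquad K_1=j\kappa,\qquad \kappa=\operatorname{artanh}(\tanh^2\beta),\tag{2}$$
where $j$, the number of paths with positive product, is binomial with parameters $b$ and $1/2$.

Now take a branch with halves $X,X'$ and both end spins equal to $+1$. Its middle spin equals $\operatorname{sgn}(X+X')$, unless there is a *tie*, $X+X'=0$. In a tie both orientations occur, and the branch is cut. Put $x\oplus y=(x+y)/(1+xy)$. Then
$$t_{n+1}=\tau_1\oplus\tau_2\oplus\tau_3\oplus\tau_4,\tag{3}$$
where the branch correlations $\tau_i=\tanh F_i$ are independent and identically distributed. By the symmetry just noted, the two orientations of the middle spin contribute equally. Hence, for $\phi\ge0$,
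$$\mathbb E\phi(\tau)=2\,\mathbb E[\phi(t_nt_n');\,X_n+X_n'>0]+p_n\phi(0)\le2\,\mathbb E\phi(t_nt_n')+p_n\phi(0),\tag{4}$$
where $p_n=\mathbb P(X_n+X_n'=0)$. The sets $\mathcal R(s)$ do not depend on $\beta$, so the same identity holds for derivatives with respect to $\beta$.

Let $\Gamma_n=\langle\sigma_l\sigma_r\rangle$ and $a_n=\mathbb P(X_n=0)$. In the same way,
$$\mathbb E\phi(|\Gamma_n^{B*}|)=2\,\mathbb E[\phi(t_n);\,X_n>0]+a_n\phi(0).\tag{5}$$
All the nonlocal dependence on the ground states is contained in the conditions on $X_n$ in Eqs. (4) and (5).

## III. Critical behavior

We use the dimensionless quantity $g_n=\mathbb E\,\Gamma_n^2$, which plays the role of $\xi/L$ in Ref. [4]. A temperature is *paramagnetic* if $g_n\to0$, and *critical* if it lies on the boundary of the paramagnetic set. We also consider
$$\chi_n=\frac1N\sum_{i,j}\mathbb E\langle\sigma_i\sigma_j\rangle^2,\qquad
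\Xi_n=\mathbb E\sum_{(i,j)}\big(\langle\sigma_l\sigma_r\sigma_i\sigma_j\rangle-\Gamma_n\langle\sigma_i\sigma_j\rangle\big)^2,\tag{6}$$
where the second sum runs over the bonds present in the model.

The first quantity is the spin-glass susceptibility, which scales as $L^{2-\eta}$ at criticality. The second is the mean square response of $\Gamma_n$ to small independent perturbations of the couplings. Its critical scaling, $\Xi_n\sim L^{2\zeta}$, defines the chaos exponent of Nifle and Hilhorst [12].

**Theorem 1.** *For every even $b\ge4$, including the standard lattice $b=4$:*

*(i) There is $\beta_c^{B*}\in(0,\infty)$ such that the backbone is paramagnetic exactly for $\beta<\beta_c^{B*}$. At $\beta_c^{B*}$, $2^{-12}\le g_n^{B*}\le0.99$ for all $n$.*

*(ii) At every temperature, $\Xi_n^{B*}\le1/\beta$.*

*(iii) At every nonparamagnetic temperature of the undiluted model, and in particular at any critical one,*
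$$g_n\ge\frac14,\qquad \Xi_n\ge\frac{4L}{(e^{4\beta}-1)^2}\qquad\text{for all }n.$$

Thus $\zeta^{B*}\le0$ and $\zeta\ge1/2$, so the backbone transition cannot belong to the spin-glass class. Numerical work finds a transition in the undiluted model [7,8]. We neither prove nor use this fact, since without such a transition the two models would differ even more.

Part (i) is proved in Appendix B. The other two parts have short proofs.

*Proof of (ii).* Consider a series-parallel network with couplings $K_e\ge0$ and effective coupling $K$. We claim that
$$W:=\sum_eK_e\left(\frac{\partial K}{\partial K_e}\right)^2\le K.\tag{7}$$
For a single bond this is an equality, and both sides add under parallel composition.

Two networks in series have coupling $f=\operatorname{artanh}(xy)$, with $x=\tanh K_1$ and $y=\tanh K_2$. Its partial derivatives are $c_1=c(x,y)$ and $c_2=c(y,x)$, where
$$c(x,y)=\frac{y(1-x^2)}{1-x^2y^2}\le y.\tag{8}$$
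They satisfy $c_1+c_2=x\oplus y\le1$. Since $c$ decreases in its first argument, $f$ is concave in each $K_i$. It also vanishes at $K_i=0$, so $c_iK_i\le f$. By induction,
$$W=c_1^2W_1+c_2^2W_2\le(c_1+c_2)f\le f,$$
which proves Eq. (7).

By Lemma 1, Eq. (7) applies to each sample of the backbone. The covariance in Eq. (6) equals $\pm\operatorname{sech}^2K\,\partial K/\partial K_e$. The sum of its squares is therefore at most $K\operatorname{sech}^4K/\beta\le1/\beta$. ∎

*Proof of (iii).* The pole correlations of the four branches are independent and symmetric, with second moment $g_n^2$. We have
$$1-(x\oplus y)^2=\frac{(1-x^2)(1-y^2)}{(1+xy)^2},$$
and the average of $(1\pm xy)^{-2}$ over the sign is at least one. Hence $1-g_{n+1}\ge(1-g_n^2)^4$, and $g_{n+1}\le4g_n^2$. A temperature is thus paramagnetic exactly when $g_n<1/4$ for some $n$. This is an open condition, so it fails at critical temperatures.

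For the second bound we use the spectral observation of Chatterjee [13] (see also Ref. [14]). Expand $\Gamma_n=\sum_S\hat\Gamma(S)\prod_{e\in S}J_e$ over sets of bonds. By gauge covariance, $\hat\Gamma(S)=0$ unless the vertices of odd degree in $S$ are exactly $l$ and $r$. Such a set contains a path between the poles, so $|S|\ge L$. If $\Gamma_n^e$ is the correlation after reversing $J_e$, then
$$\sum_e\mathbb E(\Gamma_n^e-\Gamma_n)^2=4\sum_S|S|\,\hat\Gamma(S)^2\ge4Lg_n .$$
Reversing $J_{ij}$ multiplies the Boltzmann weight by $\cosh2\beta-J_{ij}\sigma_i\sigma_j\sinh2\beta\ge e^{-2\beta}$. So $|\Gamma_n^e-\Gamma_n|$ is at most $(e^{4\beta}-1)/2$ times the modulus of the covariance in Eq. (6). This gives $\Xi_n\ge16Lg_n/(e^{4\beta}-1)^2$. ∎

We now identify the new class. The pure ferromagnet renormalizes according to
$$\psi(t)=\tanh(4\operatorname{artanh}t^2).$$
In terms of $K=\operatorname{artanh}t$ this map is $K\mapsto2\ln\cosh2K$, which is strictly convex. It has a unique fixed point $t_*\in(0,1)$, a root of $t^8-4t^5+6t^4-4t+1$:
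$$t_*\simeq0.25529,\qquad\lambda=\psi'(t_*)=\frac{8t_*}{1+t_*^2}\simeq1.9174 .$$
By the classical linearization theorem for repelling fixed points [15], the iterates $\psi^{\circ\ell}(t_*+z\lambda^{-\ell})$ converge locally uniformly to a function $\Phi(z)$. It satisfies $\Phi(\lambda z)=\psi(\Phi(z))$ and increases from $0$ to $1$ along the real line.

Finally, put $\alpha=\lambda/8$ and let $\Lambda\simeq1.1921$ be the larger root of
$$z^2-(1+2\alpha+2\alpha^2)z+2\alpha=0 .$$

**Theorem 2.** *There is $b_0$ such that the following hold for every even $b\ge b_0$. With*
$$\nu^{B*}=\frac{\ln2}{\ln\lambda}\simeq1.065,\qquad\eta^{B*}=1-2\log_2\Lambda\simeq0.493,$$

*(i) there is $c_0>0$ such that, for every real $x$ and $\beta=\beta_c^{B*}+xL^{-1/\nu^{B*}}$, the modulus $|\Gamma_n^{B*}|$ converges in probability to $\Phi(c_0x)$;*

*(ii) at $\beta_c^{B*}$, $\chi_n^{B*}\asymp L^{2-\eta^{B*}}$.*

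The proofs are in Appendices C and D. Part (i) says that the data collapse becomes exact and that sample-to-sample fluctuations vanish. The backbone is in the class of the pure ferromagnet, observed through the overlap.

In particular, $g_n^{B*}\to t_*^2\simeq0.065$ at criticality, while $g_n\ge1/4$ at a spin-glass critical point. The dilution also raises the transition temperature, as observed in Ref. [4]. Indeed, $b\kappa$ is bounded independently of $b$ for $\beta\le\beta_c^{B*}$ (Appendix C). For large $b$ the undiluted model then has $g_1\le b\kappa^2<1/4$ and is still paramagnetic.

## IV. Ground-state energies

The simulations of Ref. [4] also indicate that the two selective dilutions affect the ground state in opposite ways. On our lattices this can be proved.

**Proposition.** *For every even $b\ge4$, deleting the glass leaves every ground state a ground state of the backbone. Deleting the backbone lowers the mean ground-state energy of the glass by at least a constant times $N$, for $n\ge2$.*

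*Proof.* The first statement follows from Lemma 1.

For the second, fix a ground state and consider a branch made of two level-1 cells with $X=2$ and $X'=0$. The first cell has $s=+1$ in all ground states. Its glass consists of its $b/2-1$ paths with negative product, each of energy zero. The glass of the second cell consists either of $b/2$ paths of energy zero, or of all $b$ paths. In the latter case its minimum energy does not depend on $s$.

Delete the backbone, flip the middle spin of the branch, and relax the spins of degree two. The energy drops by at least $b-2$. Such branches have disjoint interiors, and their expected number is proportional to $N$. ∎

## V. Summary and conclusions

We have proved that deleting the flexible bonds changes the universality class of the $\pm J$ spin glass on the three-dimensional MK lattice. The dilution removes all frustration, but leaves enough bonds for the backbone to order. With thick links, the remaining correlated disorder is irrelevant and the critical behavior is exactly that of a pure ferromagnet. This gives a precise realization of the picture proposed in Ref. [3].

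Our value of $\eta^{B*}$ is close to the cubic estimate $0.47(1)$, while $\nu^{B*}$ exceeds the estimate $0.81(1)$. Hierarchical and cubic exponents need not coincide, so the agreement should be viewed with caution.

Several questions remain. We have not computed $b_0$, and for $b=4$ we have proved the change of class without identifying the new one. We have not treated the critical behavior of the glass alone. On the cubic lattice the bound on $\Xi_n$ in terms of $Lg_n$ still holds for two spins at distance $L$. The backbone there is frustrated [3] and is not series-parallel, however, so Theorem 1(ii) does not carry over.

## Appendix A: Probability of a tie

The zero-temperature recursion is $X_{n+1}/2=Y_1+\dots+Y_4$, where the $Y_i$ are independent copies of
$$Y=\tfrac12\operatorname{sgn}(X_nX_n')\min(|X_n|,|X_n'|).$$
The law of $X_1/2$ is symmetric and unimodal on $\mathbb Z$. This property is preserved by convolution. It also passes from $X_n/2$ to $Y$, because
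$$\mathbb P(Y=y)=\mathbb P(X_n=2y)\,\big[\mathbb P(|X_n|\ge2|y|)+\mathbb P(|X_n|>2|y|)\big].$$
Thus $a_n$ is the largest atom of $X_n$. Consequently
$$p_n\le a_n,\qquad a_{n+1}\le2a_n,\qquad\mathbb P(|Y|>k)\ge\big(1-(2k+1)a_n\big)_+^2 .\tag{A1}$$

We use the peakedness comparison of Birnbaum [16]. Suppose $Z$ is symmetric and unimodal on $\mathbb Z$, with $\mathbb P(|Z|>k)\le\mathbb P(|Y|>k)$ for all $k\ge0$. Then
$$a_{n+1}\le\mathbb P(Z_1+\dots+Z_4=0).$$
To see this, replace the summands one at a time. The probability that the other three sum to $-y$ is even in $y$ and nonincreasing in $|y|$.

First take $Z\in\{0,\pm1\}$ with $\mathbb P(Z=0)=u\ge\max\{1/3,\,1-(1-a_n)^2\}$. With $v=(1-u)/2$,
$$a_{n+1}\le u^4+12u^2v^2+6v^4 .$$
Since $a_1\le3/8$, the choice $u=39/64$ gives $a_2<0.317$. Whenever $a_n\le1/3$, the choice $u=5/9$ gives $a_{n+1}\le1921/6561$. Hence, for all even $b\ge4$,
$$p_2<0.317,\qquad p_n<0.293\quad(n\ge3).\tag{A2}$$

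For small $a_n$ we use a lattice version of the triangular comparison of Pei [10]. Let $M=\lfloor1/(2a_n)\rfloor$ and $\mathbb P(Z=y)=(M-|y|)_+/M^2$. For $0\le k<M$,
$$\mathbb P(|Z|>k)=\frac{(M-k)(M-k-1)}{M^2}\le\Big(1-\frac{2k+1}{2M}\Big)^2,$$
so the comparison applies by Eq. (A1). As $a_n\to0$,
$$a_{n+1}\le\int_{-\pi}^{\pi}\Big(\frac{\sin(M\theta/2)}{M\sin(\theta/2)}\Big)^8\frac{d\theta}{2\pi}=\frac{151/315+o(1)}{M}=\Big(\frac{302}{315}+o(1)\Big)a_n .$$
Since $a_1\le b^{-1/2}$, for all sufficiently large $b$ we obtain
$$p_n\le a_n\le b^{-1/2}\,0.97^{\,n-1}.\tag{A3}$$

## Appendix B: Existence of the critical point

We prove Theorem 1(i). The mean $m_n=\mathbb E\,t_n$ is continuous and increasing in $\beta$. Since $x\oplus y\le x+y$ for $x,y\ge0$, Eqs. (3)–(5) give
$$m_{n+1}\le8m_n^2,\qquad g_n^{B*}\le2m_n,\qquad m_{n+1}\le8\,\mathbb E|\Gamma_n^{B*}| .$$
The last inequality holds because $X+X'>0$ implies $X>0$ or $X'>0$.

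If $m_n<1/8$ for some $n$, the backbone is therefore paramagnetic. Otherwise $\mathbb E|\Gamma_n^{B*}|\ge1/64$, and so $g_n^{B*}\ge2^{-12}$, for all $n$. The first alternative holds for small $\beta$ and defines an open interval $(0,\beta_c^{B*})$.

To show that this interval is bounded, put $y_n=\mathbb E\,e^{-2K_n}$. A series coupling satisfies $e^{-2f}\le e^{-2K_1}+e^{-2K_2}$, so Eq. (4) gives
$$y_{n+1}\le(p_n+4y_n)^4 .\tag{B1}$$
Since $0.373^4<0.02$, Eq. (A2) shows that once $y_n<0.02$ at a level $n\ge3$, this remains true at all later levels. Then $m_n\ge1-2y_n>0.96$, and the system is not paramagnetic.

By Eq. (2), $X_1+X_1'>0$ forces $j,j'\ge1$. As $\beta\to\infty$, therefore,
$$y_2\to p_1^4\le(70/256)^4<0.0056 .$$
For large $\beta$ this gives $y_3\le0.3394^4<0.02$. Thus $\beta_c^{B*}<\infty$. By continuity in $\beta$, we also have $y_n\ge0.02$ at $\beta_c^{B*}$ for every $n\ge3$.

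Finally, suppose that at $\beta_c^{B*}$ and for some $n$,
$$z:=\mathbb E\,\frac{1-|\Gamma_n^{B*}|}{1+|\Gamma_n^{B*}|}=a_n+2\,\mathbb E[e^{-2K_n};X_n>0]\le0.01 .$$
In Eq. (4), the event $X_n,X_n'>0$ has weight $(1-a_n)^2/2\ge1/2-z$ and contributes at most $z$ to $\mathbb E\,e^{-2F}$. Hence $\mathbb E\,e^{-2F}\le1/2+2z$ and $y_{n+1}\le0.52^4<0.074$. Also $p_{n+1}\le0.02$ by Eq. (A1). Equation (B1) now gives $y_{n+2}<0.02$, a contradiction. Thus $1-g_n^{B*}\ge z>0.01$. ∎

## Appendix C: Flow to the pure fixed point

We prove Theorem 2(i). Write
$$w_k=\operatorname{Var}t_k,\qquad v_k=m_k-t_*,\qquad\epsilon_k=b^{-1/4}\,0.995^k,$$
and let $\|\cdot\|$ be the $L^2$ norm. We fix a small $\delta>0$ and then take $b$ large. In steps 1–3 the constants $C$ do not depend on $b$.

**1. Fluctuations contract.** Suppose $|v_k|,w_k,p_k\le\delta$. By Eq. (4),
$$\mathbb E(\tau-m_k^2)^2\le2w_k(2m_k^2+w_k)+p_k .\tag{C1}$$
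On $[0,1]$, the map $x\mapsto x\oplus T$ has slope at most $1-T^2$. With $T=\tau_2\oplus\tau_3\oplus\tau_4$, the Efron-Stein inequality gives
$$w_{k+1}\le4\,\mathbb E(1-T^2)^2\,\operatorname{Var}\tau .$$
As $\delta\to0$, $T$ concentrates at $T_*=t_*^2\oplus t_*^2\oplus t_*^2$. From $0.255<t_*<0.256$ we get $T_*>0.192$ and
$$16t_*^2(1-T_*^2)^2<0.973 .$$
The map in Eq. (3) is 1-Lipschitz in each argument. For small $\delta$, therefore,
$$w_{k+1}\le0.98\,w_k+4p_k,\qquad|m_{k+1}-\psi(m_k)|\le C\sqrt{w_k+p_k}.\tag{C2}$$

**2. The critical window.** Let $I_n$ be the set of $\beta$ for which $|v_k|\le\delta$ for all $k\le n$. On $I_1$, the bound $m_1\ge\frac12\tanh(b\kappa/2)$ gives $b\kappa\le C$. Hence $w_1\le b\kappa^2/4\le C/b$. By induction, Eqs. (A3) and (C2) yield
$$w_k+p_k\le C\epsilon_k^2\qquad(\beta\in I_n,\ k\le n+1).\tag{C3}$$

For small $\delta$, $\psi'\ge1.8$ on $[t_*-\delta,t_*+\delta]$. Where $v_n=\pm\delta$, Eq. (C2) then gives $\pm v_{n+1}>\delta$ for large $b$. By monotonicity and continuity, the $I_n$ are nested nonempty compact intervals, and $v_n$ maps $I_n$ onto $[-\delta,\delta]$. Iterating $|v_{k+1}|\ge1.8|v_k|-C\epsilon_k$ backward gives
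$$|v_k|\le1.8^{\,k-n}|v_n|+C\epsilon_k\qquad(\beta\in I_n,\ k\le n).\tag{C4}$$

**3. The temperature derivative.** Let a dot denote $\partial_\beta$. Put $d_k=\mathbb E\dot K_k>0$ and $\varrho_k=\|\dot K_k-d_k\|/d_k$. Equation (2) gives $\varrho_1=b^{-1/2}$.

We have $\dot K_{k+1}=\sum_{i=1}^4\dot F_i$. For a branch without a tie,
$$\dot F=c(t,t')\dot K+c(t',t)\dot K' .$$
Let $\bar c=c(m_k,m_k)$. The function $c$ is bounded, and smooth near $(t_*,t_*)$, so $\|c(t,t')-\bar c\|\le C\epsilon_k$. Moreover, $c(t,t')\le t'$, and $t'$ is independent of $\dot K$. Applying Eq. (4) to the derivatives,
$$\|\dot F-2\bar c\,d_k\|\le d_k\big(2\sqrt2\,\|t_k\|\,\varrho_k+C\epsilon_k\big).$$
Summing four independent branches multiplies the mean by four and the standard deviation by two. Now
$$8c(t_*,t_*)=\lambda,\qquad\frac{4\sqrt2\,t_*}{\lambda}=\frac{1+t_*^2}{\sqrt2}<0.76 .$$
Induction on $k$ therefore gives $\varrho_{k+1}\le0.8\varrho_k+C\epsilon_k$ on $I_n$ for $k\le n$. Hence $\varrho_k\le C\epsilon_k$, and
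$$\frac{d_{k+1}}{\lambda d_k}=1+O(|v_k|+\epsilon_k),\qquad\dot m_k=d_k\big[1-t_*^2+O(|v_k|+\epsilon_k)\big].\tag{C5}$$

**4. The scaling limit.** By Eq. (C4), the errors in Eq. (C5) are summable. Thus $\dot m_n\asymp\lambda^n$ on $I_n$, and the intervals shrink to a single point $\hat\beta$. At that point $|v_n|\le C\epsilon_n$, so $I_n$ contains a neighborhood of $\hat\beta$ of radius of order $\lambda^{-n}$.

Each ratio $d_{k+1}/(\lambda d_k)$ is continuous in $\beta$. The product of these ratios over $k_0\le k<n$ is $1+O(|v_n|+\epsilon_{k_0})$. Letting $n\to\infty$ and then $k_0\to\infty$, we find $c_0>0$ such that, uniformly on $I_n$,
$$\dot m_n=c_0\lambda^n\big[1+O(|v_n|)+o(1)\big].$$

Fix $x$ and set $\beta=\hat\beta+x\lambda^{-n}$. For a large fixed $\ell$ and all large $n$, $\beta\in I_{n-\ell}$. Integration gives
$$m_{n-\ell}=t_*+c_0x\lambda^{-\ell}\big[1+O(\lambda^{-\ell})\big]+o(1),\qquad w_{n-\ell}\to0 .$$
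Since $p_k\to0$, applying Eqs. (3) and (4) another $\ell$ times gives $t_n-\psi^{\circ\ell}(m_{n-\ell})\to0$ in probability. Letting $n\to\infty$ and then $\ell\to\infty$, we obtain $t_n\to\Phi(c_0x)$. Equation (5) transfers this limit to $|\Gamma_n^{B*}|$.

By monotonicity, $m_n\to0$ for $\beta<\hat\beta$ and $m_n\to1$ for $\beta>\hat\beta$. So $\hat\beta=\beta_c^{B*}$. Finally, $\lambda^n=L^{1/\nu^{B*}}$. ∎

## Appendix D: Spin-glass susceptibility

We prove Theorem 2(ii), working at $\beta_c^{B*}$ in the gauge where the backbone is ferromagnetic. For a cell $D$ of level $j$, put $\delta_D=\max_s|t_D(s)-t_*|$. Equations (C3) and (C4) give $\mathbb E\,\delta_D\le C\epsilon_j$, with $C$ independent of $b$.

**1. The pure system.** We use the local-magnetization recursion of Morgado, Coutinho and Curado [17]. If the halves of a branch have correlations $t,t'$, the mean of its middle spin, given the end spins, is
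$$c(t',t)\,\sigma_{\rm left}+c(t,t')\,\sigma_{\rm right}.\tag{D1}$$
Let $D=D_1\subset\dots\subset D_k$ be nested cells of levels $1,\dots,k$, and fix the poles of $D_k$ to $+1$. Let $M_k(D)$ be the sum of the magnetizations of the two poles of $D$. It is obtained by iterating Eq. (D1). Let $M_k^*(D)$ be its value when all cell correlations equal $t_*$, so that both coefficients equal $\alpha$.

In that case, pole magnetizations $(\mu,\mu')$ produce four copies each of $(\mu,\mu'')$ and $(\mu'',\mu')$, where $\mu''=\alpha(\mu+\mu')$. The vector $(\mu^2+\mu'^2,\,2\mu\mu')$, summed over cells, is multiplied at each step by
$$4\begin{pmatrix}1+2\alpha^2&2\alpha^2\\2\alpha&2\alpha\end{pmatrix}.$$
This matrix is positive and has largest eigenvalue $4\Lambda$. Hence
$$\sum_{D\subset D_k}M_k^*(D)^2\asymp(4\Lambda)^k .\tag{D2}$$

**2. Upper bound.** Each $D_{j+1}$ consists of $D_j$ and seven other cells. Replace each of these other cells, and $D_1$ itself, by a single bond of correlation $\max_st(s)$. By the Griffiths inequalities, the resulting value $\bar M_k(D)$ is at least $M_k(D)$. It depends only on the couplings inside $D_k$.

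Let $\Delta_j$ be the sum of the deviations $\delta$ of the seven cells at level $j$. Let $\theta_j$ be the pole correlation of $D_j$ in the modified network. Then
$$|\theta_{j+1}-t_*|\le t_*|\theta_j-t_*|+\Delta_j,$$
so $\sum_j|\theta_j-t_*|\le C(1+\sum_j\Delta_j)$. On $[0,1)^2$ we also have
$$c(x,y)\le\alpha\big(1+C|x-t_*|+C|y-t_*|\big).$$
Therefore $\bar M_k\le M_k^*\exp(C+C\sum_j\Delta_j)$. The $\Delta_j$ are independent and bounded, with summable means. It follows that
$$\mathbb E\,\bar M_k(D)^2\le C\,M_k^*(D)^2 .$$

Assign each site to one level-1 cell that contains it. A cell receives at most $b+2$ sites. Take sites $i,i'$ assigned to cells $D\ne D'$ whose smallest common cell has level $k+1$. Fix the poles of $D_k$ and $D_k'$ to $+1$. The Griffiths inequalities give
$$0\le\langle\sigma_i\sigma_{i'}\rangle\le\bar M_k(D)\,\bar M_k(D'),$$
and the two factors are independent. Summing with Eq. (D2), and allowing the constants to depend on $b$,
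$$N\chi_n^{B*}\le C\,8^n+C\sum_{k<n}8^{n-k}(4\Lambda)^{2k}\le C'(4\Lambda)^{2n},$$
because $(4\Lambda)^2>8$.

**3. Lower bound.** Take level-1 cells $D,D'$ in different branches of $G_n$. Require that $X_n\ne0$ and $\delta_{G_n}\le\sqrt{\epsilon_n}$. For each $j<n$, require also that the two halves of the branch containing $D_j$ have different values of $|X|$ and deviations $\delta\le\sqrt{\epsilon_j}$. Impose the same conditions along the cells $D_j'$.

By Eq. (A3) and Markov's inequality, these conditions fail with probability at most $C\sum_j\sqrt{\epsilon_j}$. This is below $1/2$ for large $b$.

When the conditions hold, there is no tie along either sequence of cells. Every cell in those branches then has a determined sign $s$, and its backbone correlation is within $\sqrt{\epsilon_j}$ of $t_*$. Consequently
$$M_n(D)\ge M_n^*(D)\prod_j\big(1-C\sqrt{\epsilon_j}\big)\ge\tfrac12M_n^*(D).$$
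Moreover, $D$ contains a rigid path of two bonds. Its midpoint $i$ has magnetization $c(\tanh\beta,\tanh\beta)\,M_n(D)$. The same holds for a site $i'$ in $D'$.

Given the poles of $G_n$, the spins $\sigma_i$ and $\sigma_{i'}$ are independent. By Eq. (D1), their conditional means are combinations of $\sigma_l$ and $\sigma_r$ with nonnegative coefficients. Hence $\langle\sigma_i\sigma_{i'}\rangle$ is at least $|\Gamma_n^{B*}|\ge t_*/2$ times the product of the two magnetizations.

Each branch of $G_n$ carries one quarter of the sum in Eq. (D2). Summing over $D,D'$ therefore bounds $N\chi_n^{B*}$ from below by a positive constant times $(4\Lambda)^{2n}$. Together with the upper bound,
$$\chi_n^{B*}\asymp(2\Lambda^2)^n=L^{2-\eta^{B*}}.\qquad∎$$
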